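\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\BNC}{BNC}
\DeclareMathOperator{\Krew}{K}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the Invariance Theorem for Bi-R-Diagonal Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Katsimpas that a pair of operators is bi-R-diagonal exactly when multiplying it by a $*$-bi-free bi-Haar unitary pair leaves its joint $*$-distribution unchanged. Both implications are read off from one expansion of moments, in which the unitaries contribute only the factors $0$ and $1$. The results on products, powers and equivalent characterizations are recovered as consequences.
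\end{abstract}

\maketitle

\section{Introduction}

R-diagonal operators were introduced into free probability by Nica and Speicher \cite{NS97} as a common generalization of Haar unitaries and circular elements. They can be described in two ways: their non-alternating free $*$-cumulants vanish, and their $*$-distribution is unchanged when they are multiplied by a $*$-free Haar unitary. In \cite{KS}, the main step towards this equivalence is to show that the product of an R-diagonal operator with a $*$-free operator is R-diagonal, by means of a formula for cumulants with products as entries. In \cite{NSS}, and in \cite{SS,BD} for the operator-valued case, both descriptions are shown to be equivalent to a third one in terms of $*$-moments.

Bi-free probability was founded by Voiculescu \cite{V}, and its combinatorics was worked out in \cite{CNS1,CNS2}. Bi-R-diagonal pairs were defined through bi-free cumulants by Skoufranis \cite{S}. In \cite[Theorem 4.6]{K}, Katsimpas proved the corresponding invariance theorem: if $(u_l,u_r)$ is a bi-Haar unitary pair that is $*$-bi-free from $(X,Y)$, then $(X,Y)$ is bi-R-diagonal if and only if it has the same joint $*$-distribution as $(u_lX,Yu_r)$. Building on that work, Gao \cite{G} obtained further characterizations for left and right multiplication operators of a finite von Neumann algebra.

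The proof in \cite{K} computes the cumulants of $(u_lX,Yu_r)$. It starts from the formula for bi-free cumulants with products as entries \cite[Theorem 9.1.5]{CNS2} and an analysis of the partitions that occur in it \cite[Lemma 2.15, Proposition 2.16]{K}. The non-alternating cumulants are handled by a theorem on products \cite[Theorem 3.2]{K}. The alternating ones require the cumulants of a bi-Haar unitary pair, a bijection between sets of partitions and a cancellation identity for the M\"obius function \cite[Corollary 2.26, Lemmas 2.6, 4.4 and 4.5]{K}.

Our proof of the invariance theorem (Theorem \ref{main}) uses none of these steps. Its only external input is the vanishing of mixed cumulants. We expand a \emph{moment} of $(u_lX,Yu_r)$ in cumulants of $(X,Y)$ and \emph{moments} of the unitaries. The result is the moment-cumulant formula for $(X,Y)$ with some terms deleted. Partitions with alternating blocks are never deleted, which gives one implication. The one-block partition of a non-alternating word is always deleted, which gives the other.

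The expansion itself is not new. It is the formula of Nica and Speicher for mixed moments of free variables \cite[Theorem 14.4]{NS06}, based on the Kreweras complement \cite{Kr}, and a bi-free version for cumulants is \cite[Theorem 5.2.1]{CNS1}. We prove the form that we need. Our contribution is the observation that the two facts above settle the whole theorem.

Section \ref{sec:prelim} contains the definitions and the expansion, and Section \ref{sec:main} the proof of the invariance theorem. In Section \ref{sec:cons} we deduce the results of \cite{K} on products and powers, and its list of equivalent characterizations.

\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $(A,\varphi)$ is a non-commutative $*$-probability space, that is, a unital $*$-algebra with a state. The state need not be tracial. In a pair $(X,Y)$ of elements of $A$, we regard $X$ as a left operator and $Y$ as a right operator. We write $(X,Y)\sim(Z,W)$ when two pairs have the same joint $*$-moments.

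\subsection{Words and Bi-Non-Crossing Partitions}

A \emph{word} is a sequence $(c_i)_{i\in I}$ in $A$, indexed by a finite non-empty totally ordered set, together with a map $\chi:I\to\{l,r\}$ that marks each letter as left or right. The \emph{$\chi$-order} on $I$ lists the left indices increasingly and then the right indices decreasingly. We always picture $I$ on a circle, arranged in the $\chi$-order. A non-empty subset of $I$ determines a subword, whose $\chi$-order is the induced one.

Let $\pi$ be a partition of $S\subseteq I$. A \emph{chord} of $\pi$ is a segment joining two distinct points of the same block, and $\pi$ is \emph{bi-non-crossing} if chords of different blocks never cross. These partitions form the set $\BNC(S)$, which is ordered by refinement. Its largest element is the one-block partition $1_S$.

\begin{definition}
Let $I=S\sqcup T$ and $\pi\in\BNC(S)$. The \emph{complement} $\Krew(\pi)$ is the partition of $T$ in which two points share a block exactly when no chord of $\pi$ separates them.
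\end{definition}

Any two blocks of $\Krew(\pi)$ lie on opposite sides of some chord of $\pi$, so $\Krew(\pi)\in\BNC(T)$. For $\sigma\in\BNC(T)$, the definition gives
\begin{equation}\label{eq:K}
\pi\cup\sigma\in\BNC(I)\iff\sigma\leq\Krew(\pi).
\end{equation}

\subsection{Bi-Free Cumulants and Mixed Moments}

Given a word $(c_i)_{i\in I}$ and $S=\{i_1<\dots<i_k\}\subseteq I$, put $\varphi(S)=\varphi(c_{i_1}\cdots c_{i_k})$. The \emph{bi-free cumulants} $\kappa(S)$ of the subwords are determined recursively by the moment-cumulant formula
\begin{equation}\label{eq:mc}
\varphi(S)=\sum_{\pi\in\BNC(S)}\kappa_\pi,\qquad\text{where }\kappa_\pi=\prod_{V\in\pi}\kappa(V).
\end{equation}
Likewise, put $\varphi_\rho=\prod_{V\in\rho}\varphi(V)$. Multiplying \eqref{eq:mc} over the blocks of $\rho\in\BNC(T)$ yields
\begin{equation}\label{eq:mc2}
\varphi_\rho=\sum_{\sigma\in\BNC(T),\ \sigma\leq\rho}\kappa_\sigma.
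\end{equation}

A \emph{word in $(X,Y)$} has its left letters in $\{X,X^*\}$ and its right letters in $\{Y,Y^*\}$. The following standard result may be taken as the definition of $*$-bi-freeness.

\begin{theorem}[{\cite[Theorem 4.3.1]{CNS1}}]\label{mixed}
The pairs $(X,Y)$ and $(Z,W)$ are $*$-bi-free if and only if $\kappa(S\sqcup T)=0$ for every word indexed by $S\sqcup T$ whose subword on $S\neq\emptyset$ is a word in $(X,Y)$ and whose subword on $T\neq\emptyset$ is a word in $(Z,W)$.
\end{theorem}

\begin{lemma}\label{expansion}
If $(X,Y)$ and $(Z,W)$ are $*$-bi-free, then every word as in Theorem \ref{mixed} satisfies
\[
\varphi(S\sqcup T)=\sum_{\pi\in\BNC(S)}\kappa_\pi\,\varphi_{\Krew(\pi)}.
\]
\end{lemma}

\begin{proof}
Expand $\varphi(S\sqcup T)$ by \eqref{eq:mc}. By Theorem \ref{mixed}, only the partitions $\pi\cup\sigma$ with $\pi\in\BNC(S)$ and $\sigma\in\BNC(T)$ contribute. For fixed $\pi$, the admissible $\sigma$ are those with $\sigma\leq\Krew(\pi)$, by \eqref{eq:K}. The sum of $\kappa_\sigma$ over them is $\varphi_{\Krew(\pi)}$, by \eqref{eq:mc2}.
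\end{proof}

\subsection{Bi-R-Diagonal and Bi-Haar Unitary Pairs}

We treat the letters $X,X^*,Y,Y^*$ as formal symbols, so that each index of a word in a pair is either \emph{starred} or \emph{unstarred}. A set of indices is \emph{balanced} if it has equally many points of the two kinds. It is \emph{alternating} if the two kinds alternate all the way round the circle. Equivalently, it has even size and the two kinds alternate in the $\chi$-order.

\begin{definition}[{\cite[Example 4.7]{S}}]
The pair $(X,Y)$ is \emph{bi-R-diagonal} if $\kappa(S)=0$ for every word in $(X,Y)$ whose index set $S$ is not alternating.
\end{definition}

\begin{definition}[{\cite{CNS2}, \cite[Definition 2.22]{K}}]
A \emph{bi-Haar unitary pair} is a pair $(u_l,u_r)$ of commuting unitaries with $\varphi(u_l^ju_r^k)=\delta_{j+k,0}$ for all $j,k\in\Z$.
\end{definition}

Thus, for a word in a bi-Haar unitary pair with index set $T$,
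\begin{equation}\label{eq:haar}
\varphi(T)=\begin{cases}1,&\text{if $T$ is balanced},\\0,&\text{otherwise}.\end{cases}
\end{equation}

\section{Invariance of Joint $*$-Distributions}\label{sec:main}

Let $(u_l,u_r)$ be a bi-Haar unitary pair. We first record where the unitaries sit on the circle when a moment of $(u_lX,Yu_r)$ is written out.

\begin{notation}\label{not}
Given a word in $(X,Y)$ indexed by $S$, replace each letter by two letters according to
\[
X\mapsto u_l\,X,\qquad X^*\mapsto X^*\,u_l^*,\qquad Y\mapsto Y\,u_r,\qquad Y^*\mapsto u_r^*\,Y^*,
\]
with $u_l,u_l^*$ marked left and $u_r,u_r^*$ marked right. Let $i'$ be the index of the unitary attached to $i\in S$, and put $V'=\{i':i\in V\}$ for $V\subseteq S$. Then $\varphi(S)$ is a general $*$-moment of $(X,Y)$, and $\varphi(S\sqcup S')$ is the corresponding $*$-moment of $(u_lX,Yu_r)$. Complements $\Krew(\pi)$ are taken in $S'$.
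\end{notation}

The index $i'$ is starred exactly when $i$ is. Since the $\chi$-order reverses the right letters, left and right indices obey the same rule:
\begin{equation}\label{eq:rule}
\text{on the circle, $i'$ comes just after $i$ if $i$ is starred, and just before $i$ otherwise.}
\end{equation}

\begin{example}
For the word $(X,Y^*,X,Y^*)$ the $\chi$-order is $1,3,4,2$, and the only bi-non-crossing partition with alternating blocks is $\pi=\{\{1,2\},\{3,4\}\}$. The diagram shows the circle cut open, with $\pi$ solid and $\Krew(\pi)$ dashed.
\[
\begin{tikzpicture}
\foreach \x/\ind/\lett in {1/{1'}/{u_l},2/{1}/{X},3/{3'}/{u_l},4/{3}/{X},5/{4}/{Y^*},6/{4'}/{u_r^*},7/{2}/{Y^*},8/{2'}/{u_r^*}}{
\fill (\x,0) circle (0.05);
\node at (\x,-0.35) {$\lett$};
\node at (\x,-0.8) {\footnotesize $\ind$};}
\draw[thick] (4,0)--(4,0.3)--(5,0.3)--(5,0);
\draw[dashed] (3,0)--(3,0.6)--(6,0.6)--(6,0);
\draw[thick] (2,0)--(2,0.9)--(7,0.9)--(7,0);
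\draw[dashed] (1,0)--(1,1.2)--(8,1.2)--(8,0);
\end{tikzpicture}
\]
Both blocks of $\Krew(\pi)$ are balanced, whereas $\Krew(1_S)=\{\{1',2'\},\{3'\},\{4'\}\}$ has unbalanced blocks.
\end{example}

The same happens for every word.

\begin{lemma}\label{key}
With Notation \ref{not}, the following hold.
\begin{enumerate}[(i)]
\item If $V$ is an alternating block of $\pi\in\BNC(S)$, then $V'$ splits into balanced pairs, each contained in a block of $\Krew(\pi)$. In particular, $\varphi_{\Krew(\pi)}=1$ if all blocks of $\pi$ are alternating.
\item If $S$ is not alternating, then $\varphi_{\Krew(1_S)}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Pair each starred $i\in V$ with the next point $j$ of $V$ round the circle. As $V$ is alternating, this splits $V$ into balanced pairs. By \eqref{eq:rule}, $i'$ and $j'$ are the first and last points on the open arc from $i$ to $j$. A chord of $\pi$ separating them would have exactly one endpoint on this arc. The arc contains no point of $V$, so that chord would belong to another block and would cross the chord $ij$, which is impossible. Hence $i'$ and $j'$ share a block of $\Krew(\pi)$. If all blocks of $\pi$ are alternating, then every block of $\Krew(\pi)$ is a union of such pairs, and \eqref{eq:haar} gives $\varphi_{\Krew(\pi)}=1$.

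(ii) By \eqref{eq:haar}, it suffices to find a singleton block in $\Krew(1_S)$. If $|S|=1$, then $S'$ is one. Otherwise, some $i\in S$ is of the same kind as the next point $j$ of $S$ round the circle. By \eqref{eq:rule}, the open arc from $i$ to $j$ contains exactly one point of $S'$, namely $i'$ if both are starred and $j'$ if both are unstarred. The chord $ij$ separates this point from the rest of $S'$.
\end{proof}

We can now prove the invariance theorem.

\begin{theorem}[{\cite[Theorem 4.6]{K}}]\label{main}
Let $(A,\varphi)$ be a non-commutative $*$-probability space, let $X,Y\in A$, and let $(u_l,u_r)$ be a bi-Haar unitary pair in $A$ that is $*$-bi-free from $(X,Y)$. Then $(X,Y)$ is bi-R-diagonal if and only if $(X,Y)\sim(u_lX,Yu_r)$.
\end{theorem}

\begin{proof}
By \eqref{eq:mc} and Lemma \ref{expansion}, corresponding $*$-moments of the two pairs differ by
\begin{equation}\label{eq:diff}
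\varphi(S)-\varphi(S\sqcup S')=\sum_{\pi\in\BNC(S)}\kappa_\pi\bigl(1-\varphi_{\Krew(\pi)}\bigr).
\end{equation}
By Lemma \ref{key}(i), only partitions with a non-alternating block contribute to this sum.

If $(X,Y)$ is bi-R-diagonal, then $\kappa_\pi=0$ for all such partitions, so all $*$-moments agree.

If it is not, choose a shortest word in $(X,Y)$ with $S$ non-alternating and $\kappa(S)\neq0$. By minimality, $\kappa_\pi=0$ for every $\pi\neq1_S$ with a non-alternating block. Only $\pi=1_S$ remains, and by Lemma \ref{key}(ii) the difference \eqref{eq:diff} equals $\kappa(S)\neq0$.
\end{proof}

\begin{remark}
We used \eqref{eq:haar} only for balanced sets and for singletons. The theorem therefore holds for all commuting unitaries with $\varphi(u_l)=\varphi(u_r)=0$ and $\varphi(u_l^ku_r^{-k})=1$ for every $k\in\Z$. Restricted to words with left letters only, the argument also proves the theorem for R-diagonal operators.
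\end{remark}

\section{Products, Powers and Equivalent Characterizations}\label{sec:cons}

To apply Theorem \ref{main} one has to adjoin a bi-Haar unitary pair, and for this we use the basic properties of bi-free products from \cite{V}. Finitely many pairs always have $*$-bi-free \emph{copies}, meaning pairs with the same joint $*$-distributions, in a common $*$-probability space. These are given by the left and right representations on the free product of the GNS spaces, where the copy of a bi-Haar unitary pair is again a bi-Haar unitary pair. The joint $*$-distribution of $*$-bi-free pairs is determined by the individual ones. Finally, bi-freeness is preserved under grouping pairs together and under passing to subalgebras of the faces.

We begin with products. Deriving this result from invariance is a standard device in the free case.

\begin{corollary}[{\cite[Theorem 3.2]{K}}]
If $(X,Y)$ is bi-R-diagonal and $*$-bi-free from $(Z,W)$, then $(XZ,WY)$ is bi-R-diagonal.
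\end{corollary}

\begin{proof}
Passing to copies, take a bi-Haar unitary pair $(u_l,u_r)$ such that the three pairs are $*$-bi-free. By Theorem \ref{main} we have $(u_lX,Yu_r)\sim(X,Y)$. Both of these pairs are $*$-bi-free from $(Z,W)$, so $(u_lXZ,WYu_r)\sim(XZ,WY)$. Now apply Theorem \ref{main} to $(XZ,WY)$, which is $*$-bi-free from $(u_l,u_r)$.
\end{proof}

For powers, where the free case is due to Larsen \cite{L}, we use the familiar lattice path attached to a $*$-word (see for instance \cite{KMRS}).

\begin{corollary}[{\cite[Theorem 3.5]{K}}]
If $(X,Y)$ is bi-R-diagonal, then so is $(X^p,Y^p)$ for every integer $p\geq1$.
\end{corollary}

\begin{proof}
Passing to copies, take a bi-Haar unitary pair $(u_l,u_r)$ that is $*$-bi-free from $(X,Y)$. A $*$-moment of $(X^p,Y^p)$ is $\varphi(S)$ for a word in $(X,Y)$ which, in the $\chi$-order, is divided into runs of $p$ equal letters. Let $D\subseteq S$ consist of the first index of each unstarred run and the last index of each starred run, in that order. The corresponding $*$-moment of $(u_lX^p,Y^pu_r)$ is, by Lemma \ref{expansion},
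\[
\varphi(S\sqcup D')=\sum_{\pi\in\BNC(S)}\kappa_\pi\,\varphi_{\Krew(\pi)|_{D'}}.
\]
If $\kappa_\pi\neq0$, then all blocks of $\pi$ are alternating. It suffices to show that $D$ is a union of blocks of any such $\pi$. Indeed, Lemma \ref{key}(i) then gives $\varphi_{\Krew(\pi)|_{D'}}=1$, so $\varphi(S\sqcup D')=\varphi(S)$ and Theorem \ref{main} applies to $(X^p,Y^p)$.

Read $S$ in the $\chi$-order as a walk on $\Z$ that starts at $0$, steps up at unstarred indices and steps down at starred ones. Each index traverses an edge $\{h,h+1\}$. Each run joins two adjacent multiples of $p$, so an index lies in $D$ exactly when $p$ divides $h$. If $i$ and $j$ are consecutive points of a block in the $\chi$-order, the indices between them form a union of blocks, which is balanced. Hence step $j$ starts where step $i$ ends, and it goes in the opposite direction. All indices of a block therefore traverse the same edge, and $D$ is a union of blocks.
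\end{proof}

We finish with the list of characterizations in \cite[Theorem 4.8]{K}. Its last item is a special case of an earlier theorem of Skoufranis, which we quote just as \cite{K} does. For $P\in\mathcal{M}_2(A)$, define linear maps on $\mathcal{M}_2(A)$ by
\[
L(P)Q=\Bigl[\sum_kP_{ik}Q_{kj}\Bigr]_{i,j}\qquad\text{and}\qquad R(P)Q=\Bigl[\sum_kP_{kj}Q_{ik}\Bigr]_{i,j}.
\]
For a linear map $\Theta$ on $\mathcal{M}_2(A)$, let $E(\Theta)$ be the diagonal part of the scalar matrix $[\varphi(\Theta(\mathrm{I}_2)_{ij})]_{i,j}$.

\begin{theorem}
For $X,Y\in A$, the following are equivalent:
\begin{enumerate}[(i)]
\item $(X,Y)$ is bi-R-diagonal;
\item $(u_l\tilde X,\tilde Yu_r)\sim(X,Y)$ for some copy $(\tilde X,\tilde Y)$ of $(X,Y)$ and some bi-Haar unitary pair $(u_l,u_r)$ that is $*$-bi-free from it;
\item the same holds for every such copy and every such bi-Haar unitary pair;
\item with $Z=\left[\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right]$ and $W=\left[\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right]$, the pairs $(L(Z),R(W))$ and $(L(\mathcal{M}_2(\C)),R(\mathcal{M}_2(\C)^{\mathrm{op}}))$ are bi-free with respect to $E$, with amalgamation over the diagonal scalar matrices in the sense of \cite{CNS2}.
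\end{enumerate}
\end{theorem}

\begin{proof}
A copy of $(X,Y)$ with a $*$-bi-free bi-Haar unitary pair always exists, and bi-R-diagonality depends only on the joint $*$-distribution. Thus (i), (ii) and (iii) are equivalent by Theorem \ref{main}.

By \cite[Theorem 4.9]{S}, (iv) holds if and only if $(Z,W)$ is R-cyclic. This means that a word with entries of $Z$ as left letters and entries of $W$ as right letters has zero cumulant unless the column index of each letter equals the row index of the next letter round the circle. The diagonal entries are zero, the unstarred letters sit at $(1,2)$, and the starred letters sit at $(2,1)$. So R-cyclicity says precisely that the non-alternating cumulants vanish, which is (i).
\end{proof}

\begin{remark}
In \cite{K}, items (ii) and (iii) are phrased with $(\tilde X,\tilde Y)=(X,Y)$ in a space containing $A$. Theorem \ref{main} gives that version whenever some such space contains a bi-Haar unitary pair that is $*$-bi-free from $(X,Y)$. In general copies are needed. If $X=Y$ is a Haar unitary, then Lemma \ref{expansion} would force both $\varphi(Xu_lX^*u_l^*)=0$ and $\varphi(Yu_lY^*u_l^*)=1$, so no such pair exists.
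\end{remark}

\end{document}
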